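# Complete independence of the total reflexivity conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a noetherian ring. A module $M$ is Gorenstein-projective when all the groups $\operatorname{Ext}^i(M,R)$ and $\operatorname{Ext}^i(\operatorname{Tr}M,R)$ with $i\ge1$ vanish. We construct a single commutative noetherian ring of dimension one over which the lengths of all these groups can be prescribed arbitrarily. A complete local ring suffices if only finitely many of the lengths are non-zero. We also give a commutative 10-dimensional local algebra with a non-reflexive module $M$ such that $M$ and $M^*$ are semi-Gorenstein-projective. Finally, we construct a finite-dimensional algebra whose semi-Gorenstein-projective left modules are all projective, but which is not right weakly Gorenstein. These results answer questions of Jorgensen and Şega, of Marczinzik, and of Ringel and Zhang.

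*Key words and phrases.* Gorenstein-projective module, semi-Gorenstein-projective module, total reflexivity conditions, acyclic complex, weakly Gorenstein algebra.

## 1. Introduction.

**1.1. Notations and definitions.** Throughout, $R$ is a noetherian ring and modules are finitely generated. We write $M^*=\operatorname{Hom}(M,R)$, $\phi_M\colon M\to M^{**}$ for the evaluation map, $\operatorname{Tr}M$ for the transpose, and $\ell$ for length. For $i\geq 1$ put
$$E^i(M)=\operatorname{Ext}^i(M,R),\qquad E^{-i}(M)=\operatorname{Ext}^i(\operatorname{Tr}M,R).$$
The *total reflexivity condition* $(\mathrm{TR}_i)$ of [JS2] is the vanishing of $E^i(M)$. Let
$$T(M)=\{i\in\mathbb Z\setminus\{0\}\mid E^i(M)\ne0\}.$$
Then $M$ is *Gorenstein-projective* if and only if $T(M)$ is empty. It is called *semi-Gorenstein-projective* if $T(M)$ contains no positive integer.

The kernel and the cokernel of $\phi_M$ are $E^{-1}(M)$ and $E^{-2}(M)$, and $M^*$ is a second syzygy of $\operatorname{Tr}M$, see [AB]. Hence the conditions fall into three groups:

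- (G1) $M$ is semi-Gorenstein-projective: $(\mathrm{TR}_i)$ for $i\ge1$.
- (G2) $M^*$ is semi-Gorenstein-projective: $(\mathrm{TR}_i)$ for $i\le-3$.
- (G3) $M$ is reflexive: $(\mathrm{TR}_{-1})$ and $(\mathrm{TR}_{-2})$.

**1.2. Independence.** Avramov and Martsinkovsky [AM] asked whether (G1), (G2), (G3) are independent. Jorgensen and Şega [JS2] showed, over a commutative artinian ring, that neither (G1) nor (G2) follows from the other two. For their modules, $T(M)$ is a half-line. Ringel and Zhang [RZ1, 1.6 and 1.7] showed that (G3) does not follow from (G1) and (G2), using a non-commutative algebra.

Ringel and Zhang left open whether this can happen over a commutative ring. They also left open the question of Jorgensen and Şega whether, over a commutative artinian ring, $T(M)$ can be finite and non-empty at all [RZ1, 9.1 and 9.6]. The recent counterexample to the strong Nakayama conjecture [O] gives a module with $T(M)=\{-1\}$ over a non-commutative algebra. It is a non-zero module with $\operatorname{Ext}^i(M,R)=0$ for all $i\ge0$, and no such module exists over a commutative noetherian ring.

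Our main result says that over commutative noetherian rings there is no relation at all between the conditions $(\mathrm{TR}_i)$.

**Theorem.** *There is a commutative Cohen–Macaulay ring $R$ of dimension one, free of rank $10$ over a principal ideal domain, with the following property. For every function $h\colon\mathbb Z\setminus\{0\}\to\mathbb Z_{\ge0}$ there is an $R$-module $M$, presented by a $4\times4$ matrix, such that*
$$\ell(E^i(M))=h(i)\quad\text{for all } i\ne0.$$
*In particular, every subset of $\mathbb Z\setminus\{0\}$ is of the form $T(M)$.*

**1.3. Local rings.** Let $k$ be a field with an element $q\neq0$ of infinite multiplicative order. In 2.2 we define a commutative local $k$-algebra $\Lambda$ of dimension $10$ with radical cube zero.

**Theorem.** *Let $R=\Lambda[[s]]$.*

(a) *For every function $h\colon\mathbb Z\setminus\{0\}\to\mathbb Z_{\ge0}$ with finite support, there is an $R$-module $M$ with $\ell(E^i(M))=h(i)$ for all $i\neq 0$.*

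(b) *If $T\subseteq\mathbb Z\setminus\{0\}$ meets each of $\mathbb Z_{>0}$ and $\mathbb Z_{<0}$ in a finite or cofinite subset, then $T=T(M)$ for some $R$-module $M$.*

So even over a complete local ring, no condition $(\mathrm{TR}_i)$ follows from all the others. For $T=\{-2\}$ and $T=\{-1\}$, both $M$ and $M^*$ are semi-Gorenstein-projective, and $\phi_M$ is injective, respectively surjective, without being bijective. For artin algebras, these two situations are studied in [RZ2, 3.1].

**1.4. Commutative artin algebras.** The next result answers both 9.1 and 9.6 of [RZ1].

**Theorem.** *There is a $10$-dimensional $\Lambda$-module $M$ such that $M$ and $M^*$ are semi-Gorenstein-projective, while the kernel and the cokernel of $\phi_M$ are one-dimensional. Moreover, every finite union of pairs $\{i,i+1\}\subseteq\mathbb Z\setminus\{0\}$ is of the form $T(M')$ for a $\Lambda$-module $M'$. In particular, the conditions* (G1), (G2), (G3) *are independent for commutative artin algebras.*

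**1.5.** The differences between these three theorems reflect actual obstructions.

**Proposition.** (a) *As $R$ ranges over all commutative noetherian rings which are local or artinian, and $M$ over all $R$-modules, only countably many subsets of $\{1,2,4,8,\dots\}$ occur as $T(M)\cap\mathbb Z_{>0}$.*

(b) *Let $R=\bigoplus_{j\ge0}R_j$ be a commutative graded algebra of finite dimension over the field $R_0$, and let $M$ be a graded module with $T(M)$ finite. Then $\sum_{i\ne0}(-1)^i\ell(E^i(M))=0$.*

By (a), the ring in Theorem 1.2 can be neither local nor of dimension zero. By (b), Theorem 1.3 (a) has no analogue for graded modules over graded artinian algebras. The ungraded artinian case remains open, see 7.1.

**1.6. Weakly Gorenstein algebras.** An artin algebra is *left weakly Gorenstein* if its semi-Gorenstein-projective left modules are Gorenstein-projective. By [RZ1, Theorem 1.3], this holds if there are only finitely many indecomposable torsionless semi-Gorenstein-projective modules.

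Ringel and Zhang asked whether it suffices to have finitely many indecomposable Gorenstein-projective modules, or at least to have only the projective ones [RZ1, 9.2]. Following Marczinzik [M], they also asked whether the notion is left-right symmetric [RZ1, 9.3]. Related questions of Chen on infinitely generated modules were answered in [KMOT], by means of weakly Gorenstein rings. The questions above all have a negative answer.

**Theorem.** *Let $k$ be as in* 1.3. *There is a finite-dimensional $k$-algebra $\Gamma$ with four simple modules such that:*

(1) *Every semi-Gorenstein-projective left $\Gamma$-module is projective.*

(2) *Every Gorenstein-projective right $\Gamma$-module is projective.*

(3) *There is a non-projective semi-Gorenstein-projective right $\Gamma$-module.*

*Thus $\Gamma$ is left weakly Gorenstein, but not right weakly Gorenstein.*

**1.7. Outline of the paper.** In section 2 we construct a family of acyclic complexes $F(c)$ and compute the cohomology of their duals. Theorems 1.2 to 1.4 follow in sections 3 and 4 by choosing the base ring and the parameter $c$. Section 5 contains the proof of Proposition 1.5. Section 6, which is independent of the others, contains the proof of Theorem 1.6.

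The matrices in section 2, and the five relations which make them a complex, are due to Jorgensen and Şega [JS1, JS2], who built on Gasharov and Peeva [GP]. Hughes, Jorgensen and Şega [HJS, 2.4] already used a fifth variable to obtain an acyclic complex of this shape whose dual is nowhere exact. Our relations are chosen so that $F(c)$ is always exact, while its dual detects exactly the equations $q^nc=1$. We then let $c$ vary in a principal ideal domain.

## 2. The complexes $F(c)$.

In sections 2 to 5, all rings are commutative. The functors $E^i$ are additive, and $E^i(\operatorname{Tr}M)\simeq E^{-i}(M)$. For a complex $F=(d_n\colon F_n\to F_{n-1})$, we denote by $H^n(F^*)$ the cohomology of the dual complex at $F_n^*$.

**2.1. Lemma.** *Let $F$ be an acyclic complex of finitely generated free $R$-modules with $H^n(F^*)=0$ for $n\le0$, and let $M=\operatorname{Cok}d_1$. Then $E^i(M)\simeq H^i(F^*)$ and $E^{-i}(M)=0$ for all $i\ge1$.*

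Proof. The first assertion holds since $F_{\ge0}$ is a free resolution of $M$. By assumption, $\cdots\to F_{-1}^*\to F_0^*\to F_1^*$ is a free resolution of $\operatorname{Tr}M$. Hence $E^{-i}(M)\simeq H_{1-i}(F)=0$. $\square$

**2.2. The algebra $R(A,q)$.** Let $A$ be a noetherian domain and $q$ a unit of $A$. Put $R_0=A$. Let $R_1$ be the free $A$-module with basis $v,w,x,y,z$, and $R_2$ the free $A$-module with basis $vx,vy,vz,x^2$. We make $R=R(A,q)=R_0\oplus R_1\oplus R_2$ a commutative graded $A$-algebra by defining the remaining eleven products of two variables as follows:
$$v^2=z^2=xy=0,\qquad xz=-q\,vx,\qquad yz=-vy,$$
$$y^2=w^2=wx=0,\qquad wy=wz=x^2,\qquad wv=x^2-vx.$$
All products of degree at least $3$ are zero, so the multiplication is associative. The algebra $R$ is free of rank $10$ over $A$. For $k$ and $q$ as in 1.3, we put $\Lambda=R(k,q)$.

For $b\in A$, let
$$d(b)=\begin{pmatrix}v&bx\\ y&z\end{pmatrix}.$$
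The first line of relations gives $d(b)d(qb)=0$. Thus, for $c\in A$, there is a complex $F(c)$ with $F(c)_n=R^2$ and $d_n=d(q^nc)$ for all $n\in\mathbb Z$. Let $M(c)=\operatorname{Cok}d_1$.

**2.3. Proposition.** *The complex $F(c)$ is acyclic for every $c\in A$. In addition:*

(a) *If $q^nc\ne1$ for all $n\in\mathbb Z$, then $H^n(F(c)^*)\simeq A/(1-q^nc)$ as $A$-modules, for all $n$.*

(b) *If $A$ is a field and $q^nc=1$ for precisely one integer $n$, then $H^{n-1}(F(c)^*)$ and $H^n(F(c)^*)$ are one-dimensional, and all other cohomology groups of $F(c)^*$ vanish.*

Proof. The matrices have entries in $R_1$. Therefore, over $A$, both $F(c)$ and $F(c)^*$ are direct sums of complexes
$$0\to R_0^{\oplus2}\to R_1^{\oplus2}\to R_2^{\oplus2}\to0,$$
one for each $n\in\mathbb Z$, with terms of ranks $2,10,8$. Put $b=q^nc$. For $F(c)$, the terms lie in the positions $n+1,n,n-1$, and the second map is given by $d(b)$. For $F(c)^*$, they lie in the positions $n-2,n-1,n$, and the second map is given by the transposed matrix $d(b)^t$.

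In both cases, the coefficients of $(v,0)$ and $(0,z)$ provide a retraction of the first map. So the first map is injective, and its cokernel is free of rank $8$. The homology in the last two positions is therefore the kernel and the cokernel of an induced map $\psi\colon A^8\to A^8$. The image of $\psi$ is spanned by the products of the variables with the columns of $d(b)$, respectively $d(b)^t$. These products are:

| column | $v$ | $w$ | $x$ | $y$ | $z$ |
|---|---|---|---|---|---|
| $(v,y)$ | $(0,vy)$ | $(x^2-vx,\,x^2)$ | $(vx,0)$ | $(vy,0)$ | $(vz,-vy)$ |
| $(bx,z)$ | $(b\,vx,vz)$ | $(0,x^2)$ | $(bx^2,-q\,vx)$ | $(0,-vy)$ | $(-bq\,vx,0)$ |
| $(v,bx)$ | $(0,b\,vx)$ | $(x^2-vx,\,0)$ | $(vx,bx^2)$ | $(vy,0)$ | $(vz,-bq\,vx)$ |
| $(y,z)$ | $(vy,vz)$ | $(x^2,x^2)$ | $(0,-q\,vx)$ | $(0,-vy)$ | $(-vy,0)$ |

The first two rows belong to $d(b)$. Their span contains, successively,
$$(0,vy),\ (vx,0),\ (vy,0),\ (vz,0),\ (0,vz),\ (0,x^2),\ (x^2,0),\ (0,vx).$$
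Thus $\psi$ is surjective, hence bijective, and $F(c)$ is acyclic.

The last two rows belong to $d(b)^t$. They have the same span as the five basis elements $(0,vx)$, $(vy,0)$, $(0,vy)$, $(vz,0)$, $(0,vz)$ together with
$$(x^2-vx,\,0),\qquad (x^2,x^2),\qquad (vx,bx^2).$$
In the cokernel, the first two of these three elements give $(vx,0)=(x^2,0)=-(0,x^2)$. The third then gives $(1-b)(vx,0)=0$. Hence $\operatorname{Cok}\psi\simeq A/(1-b)$.

If $b\ne1$, this is a torsion module, so $\psi$ is injective. If $A$ is a field and $b=1$, the kernel and the cokernel of $\psi$ are both one-dimensional. This proves (a) and (b). $\square$

The ideal $R_1\oplus R_2$ is nilpotent, so the length of an $R$-module equals its length over $A$.

## 3. A principal ideal domain. Proof of Theorem 1.2.

**3.1. Lemma.** *There is a principal ideal domain $A\supseteq\mathbb Q$ containing, for every function $g\colon\mathbb Z_{>0}\to\mathbb Z_{\ge0}$, an element $c_g$ with the following properties: $1-2^nc_g$ is a unit for $n\le0$, and it is non-zero with $\ell(A/(1-2^nc_g))=g(n)$ for $n\ge1$.*

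Proof. Take an indeterminate $c_g$ for each $g$, and let $K_0$ be the field of rational functions over $\mathbb Q$ in all the $c_g$. The polynomials $p_{g,n}=1-2^nc_g$, with $n\in\mathbb Z$, are pairwise non-associate primes of the polynomial ring. Let $I$ be the set of pairs $(g,n)$ with $n\ge1$ and $g(n)>0$. For $i=(g,n)\in I$, choose a $g(n)$-th root $\pi_i$ of $p_i$ in an algebraic closure of $K_0$. Let $K=K_0(\pi_i\mid i\in I)$, and choose an extension $\nu_i$ to $K$ of the $p_i$-adic valuation of $K_0$.

Fix $i=(g,n)$. For $j\ne i$, the element $p_j$ is a unit for $\nu_i$. Since the residue characteristic is zero, the reduction of any polynomial $X^m-p_j$ with $m\ge1$ is separable. So adjoining the elements $\pi_j$ with $j\ne i$ does not enlarge the value group $\mathbb Z$. Adjoining $\pi_i$ afterwards gives an extension of degree at most $g(n)$, and $\nu_i(\pi_i)=1/g(n)$. Hence $\nu_i$ is discrete on $K$, with uniformizer $\pi_i$, and $\nu_i(\pi_j)=0$ for $j\ne i$.

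Let $a\in K$ be non-zero. Both $a$ and $a^{-1}$ satisfy monic equations over $K_0$, whose coefficients are integral for all but finitely many $\nu_i$. Thus $\nu_i(a)=0$ for all but finitely many $i$. It follows that
$$A=\{a\in K\mid \nu_i(a)\ge0\text{ for all }i\in I\}$$
is a unique factorization domain whose primes, up to units, are the elements $\pi_i$.

For $i\ne j$, the difference $p_i-p_j$ is a non-zero homogeneous linear polynomial. It is not divisible by any $p_{g,n}$, so it is a unit of $A$. Therefore $\pi_iA+\pi_jA=A$. Consequently, any two non-zero elements of $A$ generate the same ideal as their greatest common divisor. So every non-zero ideal is generated by one of its elements with the least number of prime factors.

Finally, $p_{g,n}=\pi_{g,n}^{g(n)}$ if $(g,n)\in I$, and $p_{g,n}$ is a unit of $A$ otherwise. $\square$

**3.2. Proof of Theorem 1.2.** Let $R=R(A,2)$, with $A$ as in 3.1. The ring $A$ is not a field, and $R$ is finite and free over $A$. Hence $R$ is noetherian and Cohen–Macaulay of dimension one. By 2.3 (a) and 2.1, we have
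$$\ell(E^i(M(c_g)))=g(i),\qquad E^{-i}(M(c_g))=0\qquad(i\ge1).$$
Given $h$, put $g(i)=h(i)$ and $g'(i)=h(-i)$ for $i\ge1$. Then $M=M(c_g)\oplus\operatorname{Tr}M(c_{g'})$ has the required properties. $\square$

## 4. Local rings. Proof of Theorems 1.3 and 1.4.

**4.1. Proof of Theorem 1.3 (a).** We have $\Lambda[[s]]=R(k[[s]],q)$. Let $n,m\ge1$ and $c=q^{-n}(1+s^m)$. Then $1-q^nc=-s^m$. For $j\ne n$, the element $1-q^jc$ is a unit, since $q$ has infinite order. By 2.3 (a) and 2.1, we get $T(M(c))=\{n\}$ and $\ell(E^n(M(c)))=m$. Now take direct sums of such modules and of their transposes. $\square$

**4.2. Proof of Theorem 1.3 (b).** Using (a), direct sums and transposes, it suffices to realize the sets $\{i\mid i\ge t\}$ with $t\ge1$.

Let $c=q^{-1}(1+s)$ and $F=F(c)$. The only non-zero cohomology of $F^*$ is $H^1(F^*)\simeq k$. Let $Z$ be the image of $d_2^*\colon F_1^*\to F_2^*$. There is an exact sequence
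$$0\to k\to\operatorname{Tr}M(c)\to Z\to0.$$
The middle term is semi-Gorenstein-projective, and $\operatorname{Hom}(k,R)=0$. Hence $\operatorname{Ext}^1(Z,R)=0$, and for $i\ge2$ we have
$$\operatorname{Ext}^i_R(Z,R)\simeq\operatorname{Ext}_R^{i-1}(k,R)\simeq\operatorname{Ext}_\Lambda^{i-2}(k,\Lambda)\ne0.$$
The second isomorphism is Rees' lemma for the regular element $s$. The last group is non-zero because $\Lambda$ is local artinian and not self-injective [RZ1, Lemma 7.5]: its socle has dimension at least $4$.

Choose a free resolution $\cdots\to L_1\to L_0\to Z\to 0$ which begins with the given surjection $L_0=F_1^*\to Z$. Splice it with $0\to Z\to F_2^*\to F_3^*\to\cdots$. This gives an acyclic complex $L$, and we compute the cohomology of $L^*$.

- For $n\le-1$, we have $H^n(L^*)=H_{1-n}(F)=0$.
- We have $H^0(L^*)=0$, since $Z^*\subseteq\operatorname{Ker}d_1=\operatorname{Im}d_2$.
- For $n\ge1$, we have $H^n(L^*)=\operatorname{Ext}^n(Z,R)$.

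Thus $H^n(L^*)\ne0$ precisely for $n\ge2$. Shift $L$ so that this range becomes $n\ge t$, and apply 2.1. $\square$

**4.3. Proof of Theorem 1.4.** Let $A=k$ and $n\ge2$. By 2.3 (b) and 2.1, we have $T(M(q^{-n}))=\{n-1,n\}$, and both non-zero groups are one-dimensional. Transposes and direct sums yield all finite unions of pairs. In particular,
$$M=\operatorname{Tr}M(q^{-2})=\operatorname{Cok}\begin{pmatrix}v&y\\ q^{-1}x&z\end{pmatrix}$$
satisfies $T(M)=\{-1,-2\}$, and $\phi_M$ has one-dimensional kernel and cokernel. Since $q^{-1}\ne1$, the proof of 2.3 shows that the image of this matrix has dimension $2+8$. So $\dim M=10$.

The sets $\{1,2\}$, $\{-4,-3\}$, $\{-2,-1\}$ give modules which fail only (G1), only (G2), only (G3), respectively. $\square$

## 5. Obstructions. Proof of Proposition 1.5.

**5.1. Proof of (a).** An artinian ring is a finite product of local rings, so we may assume that $(R,\mathfrak m)$ is local. Let $K$ be the Koszul complex on $e$ generators of $\mathfrak m$, and let $U$ be the set of integers $i$ with $H^i(\mathbf R\!\operatorname{Hom}_R(M,R)\otimes_RK)\ne0$. We first show that only countably many sets $U$ occur.

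Put $L=K\otimes_RM$. For large $t$, the subcomplexes $\bigoplus_i\mathfrak m^{t-i}K_i$ of $K$ and $\bigoplus_i\mathfrak m^{t-i}L_i$ of $L$ are acyclic [Se, IV.A.3]. The quotients are a differential graded algebra $\overline K$ and a differential graded $\overline K$-module $\overline L$, both of finite length. We have
$$\mathbf R\!\operatorname{Hom}_R(M,R)\otimes_RK\simeq\mathbf R\!\operatorname{Hom}_K(L,K)\simeq\mathbf R\!\operatorname{Hom}_{\overline K}(\overline L,\overline K).$$

By Cohen's structure theorem, $\overline K$ and $\overline L$ are finite over a coefficient ring $W$ of $R/\mathfrak m^t$. A faithfully flat extension of $W$ does not change $U$. So we may assume that $W$ is an algebraically closed field $k'$, or a ring of truncated Witt vectors over such a field. The pair $(\overline K,\overline L)$ is described by finitely many matrices over $W$. Hence it arises by faithfully flat base change from the case where $k'$ has finite transcendence degree over its prime field. Up to isomorphism there are countably many such rings $W$, and each is countable. Thus there are only countably many sets $U$.

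Now let $T^+=T(M)\cap\mathbb Z_{>0}$ consist of powers of $2$. The long exact sequences for the Koszul complex, together with Nakayama's lemma, give
$$T^+\subseteq U\subseteq\{i-j\mid i\in T^+\cup\{0\},\ 0\le j\le e\}.$$
If $2^n>e$, it follows that $2^n\in T^+$ if and only if $2^n\in U$. So $U$ determines $T^+$ up to finitely many elements. $\square$

**5.2. Proof of (b).** We use the Hilbert series identity of Avramov, Buchweitz and Sally [ABS], and recall its proof. Let $X$ be a graded module with $\operatorname{Ext}^i(X,R)=0$ for $i\gg0$. Let $\beta_{ij}$ be its graded Betti numbers, and put $p(t)=\sum_{i,j}(-1)^i\beta_{ij}t^j\in\mathbb Z((t))$. The minimal resolution of $X$ and its dual give
$$H_X(t)=p(t)H_R(t),\qquad \sum_{i\ge0}(-1)^iH_{\operatorname{Ext}^i(X,R)}(t)=p(t^{-1})H_R(t).$$
Multiplying the second equation by $H_R(t^{-1})$ yields an identity of Laurent polynomials with right hand side $H_X(t^{-1})H_R(t)$. At $t=1$ we obtain
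$$\sum_{i\ge1}(-1)^i\ell(\operatorname{Ext}^i(X,R))=\ell(X)-\ell(X^*).$$

Apply this to $X=M$ and to $X=\operatorname{Tr}M$. The sum in (b) becomes
$$\bigl(\ell(M)-\ell((\operatorname{Tr}M)^*)\bigr)-\bigl(\ell(M^*)-\ell(\operatorname{Tr}M)\bigr).$$
Let $f\colon P_1\to P_0$ be a graded free presentation of $M$. The map $f$ has kernel $(\operatorname{Tr}M)^*$ and cokernel $M$, whereas $f^*$ has kernel $M^*$ and cokernel $\operatorname{Tr}M$. So both brackets equal $\ell(P_0)-\ell(P_1)$. $\square$

## 6. A one-sided weakly Gorenstein algebra. Proof of Theorem 1.6.

Let $k$ and $q$ be as in 1.3. The algebra $\Gamma$ will be the one-point extension of a Gorenstein algebra $B$ by a module $N$ which detects finite projective dimension through Ext, but not through Tor. Twisting by a scalar of infinite order is a familiar source of unusual vanishing, see [Sc] and [Sm]. For semi-Gorenstein-projective modules over one-point extensions, compare [RZ2, 3.6].

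**6.1. The algebra $B$.** Let $C=k[\xi,\eta]/(\xi^2,\eta^2)$, with subalgebra $D=k[\eta]/(\eta^2)$. Let $\sigma$ be the automorphism of $C$ with $\sigma(\xi)=q\xi$ and $\sigma(\eta)=\eta$, and let $\tau$ exchange $\xi$ and $\eta$. We define an upper triangular matrix algebra $B$ with idempotents $e_0,e_1,e_2$ as follows:

- $e_0Be_0=e_1Be_1=C$ and $e_2Be_2=D$.
- $e_0Be_1=C\alpha\oplus C\beta\oplus C\gamma$ is free as a left module, with $r\alpha=\alpha r$, $r\beta=\beta\sigma(r)$ and $r\gamma=\gamma\tau(r)$ for $r\in C$.
- $e_1Be_2=C\delta$ is free as a left module, with $\eta\delta=\delta\eta$.
- $e_0Be_2=(e_0Be_1\otimes_Ce_1Be_2)/C(\alpha-\beta)\delta$.

Since $\sigma$ fixes $D$, the subspace $C(\alpha-\beta)\delta$ is a sub-bimodule. Thus $\alpha\delta=\beta\delta$ in $B$, and $e_0Be_2=C\alpha\delta\oplus C\gamma\delta$. Each $e_iBe_j$ is free over $e_iBe_i$ and free over $e_jBe_j$.

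**6.2. Lemma.** *A right $B$-module $Y$ such that each $Ye_i$ is free over $e_iBe_i$ has finite projective dimension. The same holds for left modules. The algebra $B$ is Gorenstein.*

Proof. Suppose that $Ye_i=0$ for $i<j$. The multiplication map
$$\bigoplus_{i\ge j}Ye_i\otimes_{e_iBe_i}e_iB\to Y$$
is a surjection from a projective module. Its kernel again has free components, and these vanish for $i\le j$. Induction gives the first assertion. For left modules, reverse the order of the indices.

Since $C$ and $D$ are local and self-injective, $\operatorname{Hom}_k(B,k)$ has free components on both sides. Hence it has finite projective dimension on both sides. $\square$

Consequently, all sufficiently high syzygies of any left or right $B$-module are Gorenstein-projective, see for example [RZ1, 4.8].

**6.3. The module $N$.** Right multiplication defines five maps of left $B$-modules:
$$\alpha,\ \beta,\ \gamma,\ \alpha-q\beta\colon\ Be_0\otimes_Ck\to Be_1\otimes_Ck,\qquad \delta\colon\ Be_1\otimes_Dk\to Be_2\otimes_Dk.$$
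For each of these maps $f\colon U\to U'$, choose a projective cover $Q\to U'$, and let $N_f$ be the kernel of the resulting surjection $U\oplus Q\to U'$. Let $N$ be the direct sum of the five modules $N_f$.

Let $P$ be a complex of projective right $B$-modules. Each $Pe_i$ is a complex of free $e_iBe_i$-modules. Put
$$W^i_n=H_n(Pe_i\otimes_Ck)\quad(i=0,1),\qquad V^i_n=H_n(Pe_i\otimes_Dk)\quad(i=0,1,2).$$
Right multiplication induces maps $\alpha,\beta,\gamma\colon W^0_n\to W^1_n$, maps $\alpha,\beta\colon V^0_n\to V^1_n$, and a map $\delta\colon V^1_n\to V^2_n$. Tensoring $P$ with the sequences $0\to N_f\to U\oplus Q\to U'\to0$, we obtain:

$(*)$ *Suppose that $P$ is exact in all degrees $n\ll0$. Then $H_n(P\otimes_BN)=0$ for all $n\ll0$ if and only if the maps $\alpha,\beta,\gamma,\alpha-q\beta\colon W^0_n\to W^1_n$ and $\delta\colon V^1_n\to V^2_n$ are bijective for all $n\ll0$. The same holds with $n\gg0$ in place of $n\ll0$.*

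We will also use a standard fact about a local self-injective algebra such as $C$ or $D$. An acyclic complex $G$ of finitely generated free modules is contractible as soon as $H_n(G\otimes k)=0$ for one $n$. Indeed, its minimal part then has a zero term, and $\Omega$ is an equivalence of the stable category. Applied to mapping cones, this shows that a chain map between two such complexes is a homotopy equivalence if it is bijective on $H_n(-\otimes k)$ for all $n\ll0$.

**6.4. Lemma.** *If $X$ is a left $B$-module with $\operatorname{Ext}^i_B(X,N)=0$ for $i\gg0$, then $X$ has finite projective dimension.*

Proof. Passing to a syzygy, we may assume that $X$ is Gorenstein-projective. Let $P$ be the $B$-dual of a complete projective resolution of $X$, indexed so that $H_{-i}(P\otimes_BN)=\operatorname{Ext}^i_B(X,N)$ for $i\ge1$. The five maps in $(*)$ are then bijective for $n\ll0$.

Let $Z$ be the $C$-module obtained from $\operatorname{Cok}(P_1e_1\to P_0e_1)$ by deleting all free summands. The maps $\alpha,\beta,\gamma$ are $C$-linear chain maps from $Pe_0$ to $Pe_1$ and to its twists $(Pe_1)_\sigma$ and $(Pe_1)_\tau$, respectively. By 6.3, they are homotopy equivalences. Therefore
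$$Z\simeq Z_\sigma\simeq Z_\tau.$$

*First, we show that $Z$ is free over $D$.* For $i=0,1$, there is an exact sequence of complexes
$$0\to Pe_i\otimes_Ck\xrightarrow{\ \xi\ }Pe_i\otimes_Dk\to Pe_i\otimes_Ck\to0.$$
Let $\mu^i\colon W^i_n\to V^i_n$ be induced by the first map, and let $n\ll0$. Since $\alpha\delta=\beta\delta$ in $B$, and $\delta$ is injective on $V^1_n$, the map $\alpha-\beta\colon V^0_n\to V^1_n$ is zero. The identity $\xi(\alpha-\beta)=(\alpha-q\beta)\xi$ in $B$ gives
$$\mu^1\circ(\alpha-q\beta)=(\alpha-\beta)\circ\mu^0=0.$$
As $\alpha-q\beta\colon W^0_n\to W^1_n$ is surjective, we get $\mu^1=0$. So, for all $n\ll0$, there are exact sequences
$$0\to V^1_n\to W^1_n\to W^1_{n-1}\to0.$$
The dimensions of the spaces $W^1_n$ cannot decrease forever. Hence $V^1_n=0$ for some $n$. Thus $Pe_1$ is contractible over $D$, and $Z$ is free over $D$.

*Second, we show that $Z=0$.* Since $Z$ has no free $C$-summand, it is annihilated by $\xi\eta$. Since $Z$ is free over $D$, the kernel of $\eta$ on $Z$ is $Z\eta$, and this kernel contains $Z\xi$. So $\eta$ induces a bijection $\overline\eta\colon Z/\operatorname{rad}Z\to\operatorname{rad}Z$. As $Z\simeq Z_\tau$, the corresponding map $\overline\xi$ is bijective as well. As $Z\simeq Z_\sigma$, the automorphism $\Phi=\overline\eta^{\,-1}\overline\xi$ of $Z/\operatorname{rad}Z$ is conjugate to $q\Phi$. Taking determinants gives $q^{\dim Z/\operatorname{rad}Z}=1$. Thus $Z=0$.

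It follows that $Pe_1$ is contractible, and hence so is $Pe_0$. Also $V^2_n\simeq V^1_n=0$ for $n\ll0$, so $Pe_2$ is contractible. Now $X^*$ is a module of cycles of $P$, so its components are free. By 6.2, it has finite projective dimension. Being Gorenstein-projective, it is projective. Hence $X\simeq X^{**}$ is projective. $\square$

**6.5. Lemma.** *There is a right $B$-module $Y$ of infinite projective dimension with $\operatorname{Tor}^B_n(Y,N)=0$ for $n\gg0$.*

Proof. Let $Ye_i=k$ for $i=0,1,2$, let $\xi,\eta$ act as zero, and let $\alpha,\beta,\gamma,\delta$ act as identity maps. Let $P$ be a projective resolution of $Y$. Each $Pe_i$ is a free resolution of $k$ over $e_iBe_i$. In particular, $Y$ has infinite projective dimension.

The chain maps $\alpha,\beta,\gamma,\delta$ lift the identity of $k$. By the comparison theorem, they are homotopy equivalences; here the target is twisted for $\beta$ and $\gamma$, and we work over $D$ for $\delta$. So four of the five maps in $(*)$ are bijective.

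For the fifth map, replace $Pe_0$ and $Pe_1$ by the minimal resolution of $k$ over $C$. It has basis elements $u_{ij}$ in degree $i+j$, for $i,j\ge0$, with
$$\partial u_{ij}=u_{i-1,j}\,\xi+(-1)^iu_{i,j-1}\,\eta,$$
where terms with a negative index are zero. Up to homotopy, $\alpha$ is the identity, and $\beta$ is the $\sigma$-semilinear chain map with $u_{ij}\mapsto q^iu_{ij}$. Hence $\alpha-q\beta\colon W^0_n\to W^1_n$ is diagonal, with entries $1-q^{i+1}$ for $0\le i\le n$. These are non-zero. Now apply $(*)$. $\square$

**6.6. Proof of Theorem 1.6.** Let
$$\Gamma=\begin{pmatrix}B&N\\0&k\end{pmatrix},$$
and let $\varepsilon\in\Gamma$ be the identity element of $B$. Then $\Gamma\varepsilon=B$, and $\varepsilon\Gamma=B\oplus N$ as a left $B$-module.

(1) Let $L$ be a semi-Gorenstein-projective left $\Gamma$-module. Since $(1-\varepsilon)\operatorname{rad}\Gamma=0$, the syzygy $X=\Omega L$ is a $B$-module. A projective resolution of $X$ over $B$ is also one over $\Gamma$. Thus
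$$\operatorname{Ext}^i_B(X,B\oplus N)=\operatorname{Ext}^i_\Gamma(X,\Gamma)=0\qquad(i\ge1).$$
By 6.4, the module $X$, and therefore $L$, has finite projective dimension. A semi-Gorenstein-projective module of finite projective dimension is projective.

(2) The dual of a Gorenstein-projective right module is projective by (1). Since the module is reflexive, it is projective too.

(3) Let $Y'$ be a sufficiently high syzygy of the module in 6.5. Then $Y'$ is Gorenstein-projective and not projective, and $\operatorname{Tor}^B_n(Y',N)=0$ for all $n\ge1$. Let $P'$ be a projective resolution of $Y'$. The vanishing of Tor shows that $P'\otimes_B\varepsilon\Gamma$ is a projective resolution of the right $\Gamma$-module $L'=Y'\otimes_B\varepsilon\Gamma$. We have
$$\operatorname{Hom}_\Gamma(P'\otimes_B\varepsilon\Gamma,\Gamma)\simeq\operatorname{Hom}_B(P',\Gamma\varepsilon)=\operatorname{Hom}_B(P',B),$$
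so $L'$ is semi-Gorenstein-projective. If $L'$ were projective, then $L'\varepsilon=Y'$ would be projective over $B$, a contradiction. $\square$

## 7. Questions.

**7.1.** Can $T(M)$ consist of a single integer for a module over a commutative artinian local ring? We have not been able to decide this. By 1.5 (b), an example cannot be graded.

**7.2.** Theorems 1.3, 1.4 and 1.6 use an element of infinite multiplicative order. Are there similar examples over finite fields? Lyle [L] has shown that a commutative local ring with radical cube zero and finite residue field is weakly Gorenstein. So an analogue of Theorem 1.4 would need a larger Loewy length.

**7.3.** Is there a commutative artinian ring with the properties (2) and (3) of Theorem 1.6?
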